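\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\ov}{\overline}
\newcommand{\fy}{\psi_y}
\newcommand{\fz}{\psi_z}
\newcommand{\fyb}{\overline{\psi_y}}
\newcommand{\fzb}{\overline{\psi_z}}
\newcommand{\mpl}{M_{\rm P}}
\newcommand{\hav}{\langle h\rangle}
\newcommand{\sect}[1]{\vspace{1cm}{\bf #1.}}
\begin{document}

\begin{titlepage}
\vspace*{2cm}
\begin{center}
{\Large\bf A dispersive bound on four-fermion interactions\\[2mm]
and a symmetry for light sgoldstinos\\[2mm]
in models with a superlight gravitino}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1.5cm
\begin{abstract}
\noindent
We show that the interactions among four matter fermions give a
model-independent bound on the gravitino mass, with no need for a
naturalness criterion. If the sfermions are heavier than $m$ and $F$ is
the supersymmetry-breaking scale, then analyticity, unitarity and the
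goldstino low-energy theorem force the coefficient of the two-derivative
four-fermion operator to be at least $k\,m^4/(16\pi^2F^4)$, with an
explicit $k>0$. The result holds to lowest order in the loops of light
particles, and cannot be evaded by counterterms or cancellations. The main
step is an optimal lower bound on goldstino pair-production at finite
energy. We also exhibit, in a model with two chiral superfields, a
non-anomalous symmetry that keeps both sgoldstinos massless to all orders
while the sfermion is heavy.
\end{abstract}
\vfill
\end{titlepage}

{\bf 1.}
A very light gravitino interacts with ordinary matter through its
goldstino components \cite{fayet}, with a strength set by the
supersymmetry-breaking scale $F=\sqrt3\,m_{3/2}\mpl$. The resulting
signals have been studied for a long time, and searches for a photon or a
jet plus missing energy provide lower bounds on $F$ that depend little on
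the underlying model \cite{direct}.

One may also hope to bound $F$ from the contact interactions among four
ordinary fermions. Brignole, Feruglio and Zwirner \cite{bfz} examined this
possibility in a model with a matter superfield $Y\equiv(y,\fy,F_y)$ and a
goldstino superfield $Z\equiv(z,\fz,F_z)$, defined by
\begin{equation}
w=FZ\,,\qquad
K=Y\ov Y+Z\ov Z-\frac{Y^2\ov Y^2}{4\Lambda_{yy}^2}
-\frac{Y\ov YZ\ov Z}{\Lambda_{yz}^2}
-\frac{Z^2\ov Z^2}{4\Lambda_{zz}^2}+\ldots
\label{toy}
\end{equation}
The scalar masses are $m_y=F/\Lambda_{yz}$ and $m_z=F/\Lambda_{zz}$,
whereas the four-$\fy$ coupling $1/\Lambda_{yy}^2$ is a free parameter.
They concluded that no model-independent bound follows. By requiring
stability against the quadratic divergences, with a cutoff $\Lambda_0$,
they obtained the estimates
\begin{equation}
\frac1{\Lambda_{yy}^2}\gtrsim\frac{m_y^6}{8\pi^2F^4}
\quad(\Lambda_0^2=m_y^2)\,,\qquad\quad
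\frac1{\Lambda_{yy}^2}\gtrsim\frac{2m_y^2}{\pi F^2}
\quad(\Lambda_0^2=16\pi\Lambda_{yz}^2)\,,
\label{nat}
\end{equation}
both of which can be violated by tuning. The later discussions known to us
rely on these estimates \cite{atz} or on the coefficients of a given
effective Lagrangian \cite{dpt}. Dispersion relations are known to fix the
sign of four-fermion operators with two derivatives
\cite{adams,soft,brss}, and they have been applied to goldstinos and to
supersymmetric effective theories \cite{soft,dfk,susypos}. To our
knowledge, however, they have not given a minimum size for the
self-interaction of matter fermions in terms of $F$ and the sparticle
masses. Our first question is whether such a minimum exists. We shall
prove that it does.

Our second question concerns sgoldstinos much lighter than the sfermions,
which remain a target of experimental searches \cite{sgold}. In
ref.~\cite{bfz} the hierarchy $m_z\ll m_y$ was found to be generically
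unnatural, and it was left open whether a symmetry could protect it, or
could protect the hierarchy $\Lambda_{yy}\gg\Lambda_{yz}$. We shall give
such a symmetry for each case.

\sect{2}
We consider any theory with spontaneously broken $N=1$ global supersymmetry
that contains a massless Weyl fermion $\fy$ with a conserved $U(1)$
charge. As in \cite{bfz}, there are no massless gauge bosons. We do not
assume that the theory has the form (\ref{toy}). Up to dimension eight
there are only two independent operators with four matter fermions,
\begin{equation}
{\cal L}_{4f}=-\frac1{4\Lambda_{yy}^2}\,\fy\fy\,\fyb\,\fyb
+\frac c4\,\partial_\mu(\fy\fy)\,\partial^\mu(\fyb\,\fyb)+\ldots
\label{l4f}
\end{equation}
The corresponding forward amplitude for $\fy\fy\to\fy\fy$ is
$T(s)=-s/\Lambda_{yy}^2+c\,s^2+\ldots$ Loops of massless particles make
$c$ depend on the energy. Following \cite{arcs}, we define it at a scale
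$Q$ directly from the full amplitude,
\begin{equation}
c(Q)\equiv{\rm Re}\int_0^\pi\frac{d\theta}{\pi}\,
\frac{T(s)}{s^2}\bigg|_{s=Q^2e^{i\theta}}\,.
\label{cdef}
\end{equation}
At tree level this returns the coefficient in (\ref{l4f}).

We shall also need the amplitude for $\fy\fyb\to\fz\fzb$, where $\fz$ and
$\fzb$ are the two helicity states of the goldstino. The external spinors
give a factor of modulus $|t|$, so that up to a phase
\begin{equation}
{\cal A}(\fy\fyb\to\fz\fzb)=t\,f(s,t)\,,\qquad s+t+u=0\,,
\end{equation}
with $f$ free of kinematical singularities. The crossed processes are both
elastic: $\fy\fz\to\fy\fz$ (equal helicities) has squared energy $t$, and
$\fy\fzb\to\fy\fzb$ (opposite helicities) has squared energy $u$. In both,
$s$ is the momentum transfer. With $x\equiv-t/s$, the annihilation
cross-section is
\begin{equation}
\sigma(\fy\fyb\to\fz\fzb)=\frac s{16\pi}\int_0^1dx\,x^2\,|f(s,-xs)|^2\,.
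\label{xsec}
\end{equation}

Supersymmetry enters only through the low-energy theorem of
ref.~\cite{let}, eq.~(23). In our notation it states that the most general
behaviour of $f$ at small momenta is
\begin{equation}
f(s,t)=\frac{t+\beta s}{F^2}+\ldots\,,
\label{let}
\end{equation}
where $\beta$ is a model-dependent constant ($\beta=1+\alpha/4$ in the
notation of \cite{let}). For example, sfermion exchange and the contact
term of the model (\ref{toy}) add up to $f=m_y^2\,t/[F^2(m_y^2-t)]$.

Besides unitarity and crossing symmetry, we make two assumptions.
\begin{itemize}
\item[(i)] $T(s)$ is analytic in the upper half-plane, and $T(s)/s^2\to0$
at infinity.
\item[(ii)] The particles lighter than a scale $\Lambda_0$ are weakly
coupled and have spin at most one, and we neglect their loops in $f$. For
$0\le s<\Lambda_0^2$, $f$ obeys a fixed-$s$ dispersion relation with one
subtraction (two for $tf$). Its absorptive parts are given by their
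partial-wave series, and they start at $t,u\ge m^2$.
\end{itemize}
These are the usual hypotheses of positivity arguments. The analytic
properties in (ii), at positive momentum transfer, are those established
by Jin and Martin for theories with a mass gap \cite{martin}; see
\cite{drmtz} for particles with spin. Any poles in $s$ due to light
vector bosons belong to the subtraction function. The dynamics above
$\Lambda_0$ is arbitrary, and may be strongly coupled. The parameter $m$
is any lower bound on the masses of the states formed in collisions of
$\fy$ with a goldstino. In ordinary models the lightest of these is the
sfermion, and $\Lambda_0\ge m$.

\sect{3}
We begin with a standard sum rule. Integrate $T(s)/s^3$ along the boundary
of the region $\{{\rm Im}\,s>0,\ |s|>Q^2\}$ and take the imaginary part.
By (i) and the optical theorem,
\begin{equation}
c(Q)=\frac1\pi\int_{Q^2}^\infty\frac{ds}{s^2}
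\left[\sigma_{\rm tot}(\fy\fy)+\sigma_{\rm tot}(\fy\fyb)\right]
\ge\frac1\pi\int_{Q^2}^{\Lambda_0^2}\frac{ds}{s^2}\,
\sigma(\fy\fyb\to\fz\fzb)\,.
\label{csum}
\end{equation}
The idea of keeping a calculable part of such an integral is due to
refs.~\cite{beyond}. Here, however, the cross-section is not calculable.
Eq.~(\ref{let}) gives $\sigma\ge s^3/(1280\pi F^4)$ only in the limit
$s\to0$ \cite{let}, while the integral is dominated by energies at which
all the unknown higher-derivative terms matter. We must show that these
terms cannot cancel the leading one.

To this end we exploit the positivity of the crossed channels, in the
spirit of the classic bounds on pion partial waves \cite{ynd}. Let
$a_J^+$ and $a_J^-$ be the elastic partial waves for equal and opposite
helicities. They multiply $d^J_{00}=P_J(\cos\theta)$ and
$d^J_{11}=\cos^2(\theta/2)\,P^{(0,2)}_{J-1}(\cos\theta)$, respectively. In
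the $u$-channel $t=-u\cos^2(\theta/2)$. Hence the absorptive parts of $f$
at $t=\mu$ and at $u=\mu$ are $\rho_+$ and $-\rho_-$, where
\begin{align}
\rho_+(\mu,s)&=\frac{16\pi}\mu\sum_{J\ge0}(2J+1)\,{\rm Im}\,a_J^+(\mu)\,
P_J\Big(1+\frac{2s}\mu\Big)\,,\nonumber\\
\rho_-(\mu,s)&=\frac{16\pi}\mu\sum_{J\ge1}(2J+1)\,{\rm Im}\,a_J^-(\mu)\,
P^{(0,2)}_{J-1}\Big(1+\frac{2s}\mu\Big)\,.
\end{align}
These Legendre and Jacobi polynomials equal one at unit argument and have
all their zeros in $(-1,1)$. Since ${\rm Im}\,a_J^\pm\ge0$,
\begin{equation}
\rho_\pm(\mu,s)\ge\rho_\pm(\mu,0)\ge0\qquad(0\le s<\Lambda_0^2)\,.
\label{rhopos}
\end{equation}
Differentiating the dispersion relation with respect to $t$, at fixed $s$,
removes the subtraction function and gives the same sign to the two cuts:
\begin{equation}
\partial_tf(s,t)=\frac1\pi\int_{m^2}^\infty d\mu
\left[\frac{\rho_+(\mu,s)}{(\mu-t)^2}
+\frac{\rho_-(\mu,s)}{(\mu-u)^2}\right].
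\label{disp}
\end{equation}
At $s=t=0$, comparison with (\ref{let}) gives the forward sum rule for
goldstino scattering (cf.~\cite{soft,dfk}),
\begin{equation}
p_++p_-=1\,,\qquad
p_\pm\equiv\frac{F^2}\pi\int_{m^2}^\infty\frac{d\mu}{\mu^2}\,
\rho_\pm(\mu,0)\ge0\,.
\label{fsum}
\end{equation}

We now fix $s$ between $0$ and $\Lambda_0^2$, and define
\begin{equation}
r=\frac s{m^2}\,,\quad h(x)=\frac1{1+rx}\,,\quad
\hav=3\!\int_0^1\!dx\,x^2h\,,\quad
N(r)=\int_0^1\!dx\,x^2\big(h-\hav\big)^2\,.
\label{defs}
\end{equation}
In the physical region for annihilation, $t=-xs$ and $u=-(1-x)s$. For
$\mu\ge m^2$ we then have $\mu/(\mu-t)\ge h(x)$ and
$\mu/(\mu-u)\ge h(1-x)$. Eqs.~(\ref{rhopos})--(\ref{fsum}) give
\begin{equation}
\partial_tf\ \ge\ \frac1{F^2}\left[p_+\,h^2(x)+p_-\,h^2(1-x)\right].
\label{slope}
\end{equation}
Thus $f$ must vary with the scattering angle at a minimum rate, and it
cannot be small at all angles.

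To turn (\ref{slope}) into a bound on (\ref{xsec}), we use the test
function
\begin{equation}
\phi(x)=\int_0^xdx'\,x'^2\big[h(x')-\hav\big]\,.
\end{equation}
It vanishes at $x=0$ and $x=1$. Its derivative changes sign once, from
positive to negative, so $\phi\ge0$. We also claim that
\begin{equation}
\phi(1-x)\ge\phi(x)\qquad(0\le x\le1/2)\,.
\label{asym}
\end{equation}
Indeed, $\phi(\frac12+v)-\phi(\frac12-v)=\int_0^vdv'\,S(v')$, where
\begin{equation}
S(v)=\frac1r-\frac2{r^2}+\frac{2+r}{r^2\,[(1+r/2)^2-r^2v^2]}
-\hav\Big(\frac12+2v^2\Big)\,.
\end{equation}
This is a convex function of $v^2$ on $0\le v\le1/2$, and
$S(1/2)=h(1)-\hav<0$. The set where $S<0$ is therefore an interval ending
at $v=1/2$. The integral of $S$ first rises and then falls, and it
vanishes at both $v=0$ and $v=1/2$. It is thus non-negative, which proves
(\ref{asym}). Since $h$ decreases, it follows that
\begin{equation}
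\int_0^1\!dx\,\phi(x)\big[h^2(1-x)-h^2(x)\big]
=\int_0^{1/2}\!\!dx\,\big[\phi(1-x)-\phi(x)\big]
\big[h^2(x)-h^2(1-x)\big]\ge0\,.
\label{worst}
\end{equation}
Integrating twice by parts, and using (\ref{fsum}), (\ref{slope}),
(\ref{worst}) and $h'=-rh^2$, we find
\begin{equation}
\int_0^1\!dx\,\phi'f=s\!\int_0^1\!dx\,\phi\,\partial_tf
\ \ge\ \frac s{F^2}\int_0^1\!dx\,\phi\,h^2
=\frac{m^2}{F^2}\int_0^1\!dx\,\phi'h=\frac{m^2}{F^2}\,N(r)\,.
\end{equation}
By the Cauchy--Schwarz inequality, the square of the left-hand side is at
most $N(r)\int_0^1dx\,x^2|f|^2$. We conclude that, for all
$0<s<\Lambda_0^2$,
\begin{equation}
\sigma(\fy\fyb\to\fz\fzb)\ \ge\ \frac{m^4\,s}{16\pi F^4}\,
N\Big(\frac s{m^2}\Big)\,.
\label{sigmin}
\end{equation}
For small $r$, $N\simeq r^2/80$, and we recover the asymptotic minimum of
ref.~\cite{let}. Moreover, (\ref{sigmin}) is the best bound that follows
from (\ref{let}) and (ii) at each energy. The exchange of a sfermion and
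of a neutral vector boson of mass $M$,
\begin{equation}
f=\frac{m^2}{F^2}\,\frac t{m^2-t}+\frac\beta{F^2}\,\frac{M^2s}{M^2-s}\,,
\end{equation}
satisfies both conditions. At any given $s$ we can choose $\beta$ so that
$f=m^2(h-\hav)/F^2$, and then (\ref{sigmin}) is an equality.

It remains to insert (\ref{sigmin}) into (\ref{csum}). It is convenient to
write
\begin{equation}
N(r)=\frac32\int_0^1\!dx\int_0^1\!dx'\,x^2x'^2\,\big[h(x)-h(x')\big]^2\,.
\label{double}
\end{equation}
Since $|h'|\le r$, this shows that $N\le r^2/80$ for all $r$, which bounds
the part of the integral below $Q^2$. We arrive at our main result:
\emph{in every theory obeying (i) and (ii), and for $Q<\Lambda_0$,}
\begin{equation}
\boxed{\ c(Q)\ \ge\ \frac{m^4}{16\pi^2F^4}
\left[k\Big(\frac{\Lambda_0^2}{m^2}\Big)-\frac{Q^4}{160\,m^4}\right],
\qquad k(R)\equiv\int_0^R\frac{dr}r\,N(r)\,.\ }
\label{main}
\end{equation}
The last term in the bracket is negligible at energies well below $m$.

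The function $k$ is positive and increasing. For an elementary lower
bound, we project $h$ on $4x-3$, which satisfies
$\int_0^1x^2(4x-3)\,dx=0$ and $\int_0^1x^2(4x-3)^2dx=1/5$. After an
integration by parts,
\begin{equation}
N(r)\ge5\left[r\int_0^1dx\,x^3(1-x)\,h^2\right]^2
\ge\frac{r^2}{80\,(1+2r/3)^4}\,.
\end{equation}
The last step is Jensen's inequality for the convex function $h^2$ and the
probability density $20x^3(1-x)$, whose mean is $2/3$. Hence
\begin{equation}
k(R)\ge\frac{3R^2(9+2R)}{160\,(3+2R)^3}\,,\qquad\quad
k(1)\ge\frac{33}{20000}\,.
\label{k1}
\end{equation}
The limit $\Lambda_0\gg m$ can be computed exactly. We use (\ref{double})
and
\begin{equation}
\int_0^\infty\frac{dr}r\,\big[h(x)-h(x')\big]^2
=\frac{x+x'}{x-x'}\,\log\frac x{x'}-2\,.
\end{equation}
Setting $x'=\tau x$ in the region $x'<x$, we obtain
\begin{equation}
k(\infty)=\frac12\int_0^1d\tau\,\tau^2
\left[\frac{1+\tau}{1-\tau}\log\frac1\tau-2\right]
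=\frac{\pi^2}6-\frac{59}{36}\simeq6.0\times10^{-3}\,.
\label{kinf}
\end{equation}
Unlike the estimates (\ref{nat}), the bound (\ref{main}) is almost
insensitive to the cutoff: it changes by less than a factor of four over
the whole range $\Lambda_0\ge m$. It is also stable against the presence
of light states that couple weakly. If states below $m$ carry a fraction
$\eta$ of the sum rule (\ref{fsum}), we can drop their positive
contribution to (\ref{disp}), and the right-hand sides of (\ref{sigmin})
and (\ref{main}) are multiplied by $(1-\eta)^2$.

A stronger result holds in the class of models to which (\ref{toy})
belongs. Suppose that below $\Lambda_0$ the theory contains any number of
chiral superfields, with arbitrary $w$ and $K$ and negligible
higher-derivative terms. We call these K\"ahler models. In normal
coordinates, the only tree diagrams for $f$ are a contact term and the
exchange of scalars of masses $m_i\ge m$ in the $t$-channel.
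Eq.~(\ref{let}) then requires
\begin{equation}
f=\frac t{F^2}\sum_ip_i\,\frac{m_i^2}{m_i^2-t}\,,\qquad
p_i\ge0\,,\qquad\sum_ip_i=1\,,
\end{equation}
so that $|f|\ge m^2(1-h)/F^2$ at every angle. We may replace $N$ by
$\int_0^1dx\,x^2(1-h)^2$, which is at most $r^2/5$. Eq.~(\ref{main}) then
holds with $160$ replaced by $10$ and with $k$ replaced by
\begin{equation}
k_K(R)=\int_0^1dx\,x^2\left[\log(1+Rx)-\frac{Rx}{1+Rx}\right]
\ \ge\ \frac13\log R-\frac49\,.
\label{kk}
\end{equation}
In particular, $k_K(1)=\frac53\log2-\frac{10}9\simeq0.044$. No choice of
the K\"ahler manifold can remove this contribution.

\sect{4}
We now turn to the parameters $\Lambda_{zz}$ and $\Lambda_{yy}$ of
(\ref{toy}), for which the geometry can enforce cancellations. Consider
\begin{equation}
w=FZ\,,\qquad K=Z\ov Z+Y\ov Y\,e^U\,,\qquad
U\equiv-\frac{Z\ov Z}{\Lambda^2}\,.
\label{heis}
\end{equation}
This has the form (\ref{toy}), with $\Lambda_{yz}=\Lambda$ and
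$1/\Lambda_{zz}^2=0$. For any complex constant $\epsilon$, the
transformation
\begin{equation}
Z\to Z+\epsilon\,,\qquad Y\to e^\Omega\,Y\,,\qquad
\Omega=\frac{\ov\epsilon Z+|\epsilon|^2/2}{\Lambda^2}\,,
\label{shift}
\end{equation}
gives $U\to U-\Omega-\ov\Omega$. It changes $K$ by a K\"ahler
transformation and $w$ by a constant, so it leaves the action invariant.
Together with the phase rotations of $Y$, these transformations form a
Heisenberg group\footnote{Heisenberg symmetries are familiar from no-scale
supergravity \cite{noscale}, where the complex shifts act on matter fields
and keep those light. Here the shift acts on the field that breaks
supersymmetry. Viewing a wave-function factor as a $U(1)$ vector
superfield is also a known device \cite{aglr}.}.
With $\xi\equiv|y|^2e^{-|z|^2/\Lambda^2}/\Lambda^2$, one finds
\begin{equation}
\det K_{\ov mn}=e^{-|z|^2/\Lambda^2}(1-\xi)\,,\qquad\quad
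V=\frac{F^2}{1-\xi}\,.
\end{equation}
The vacua have $y=0$ and arbitrary $z$, with $m_y=F/\Lambda$ and $m_z=0$.
The one-loop quadratic divergence of $K$ is proportional to
$\log\det K_{\ov mn}$ \cite{bfz}, which contains no $Z^2\ov Z^2$ term.

To go beyond this check we must examine anomalies, because (\ref{shift})
rotates a chiral fermion by a field-dependent phase. The superfield $Y$
appears quadratically in (\ref{heis}). It can be integrated out exactly,
and gives the one-loop effective action $\Gamma[U]$ of a chiral superfield
in an abelian gauge background. It is known \cite{anomaly} that
$\Gamma[U]$ can be defined, preserving supersymmetry, so that
\begin{equation}
\delta\Gamma=b\int d^4x\,d^2\theta\ \Omega\,W^\alpha W_\alpha+{\rm h.c.}\,,
\qquad W_\alpha=-\frac14\ov D^2D_\alpha U\,,
\label{anom}
\end{equation}
with $b$ a real constant. For an elementary $U$ this anomaly cannot be
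removed. For our composite $U$ it can. Let $\chi_\alpha=D_\alpha Z$, so
that $W_\alpha=\ov D^2(\ov Z\chi_\alpha)/(4\Lambda^2)$. Since
$\ov D^2\chi_\alpha=0$, the Leibniz rule gives
\begin{equation}
\chi^\alpha\,\ov D^2(\ov Z\chi_\alpha)
=\ov D^2\ov Z\,\chi^2+\ov D_{\dot\alpha}\ov Z\,\ov D^{\dot\alpha}\chi^2
=\ov D_{\dot\alpha}\big(\ov D^{\dot\alpha}\ov Z\,\chi^2\big)\,.
\end{equation}
Using the chirality of $W_\alpha$ and $\ov D^2\ov D_{\dot\alpha}=0$, we
then have
\begin{equation}
16\Lambda^4\,W^\alpha W_\alpha
=\ov D^2\Big[\ov Z\,\ov D_{\dot\alpha}
\big(\ov D^{\dot\alpha}\ov Z\,\chi^2\big)\Big]
=-\ov D^2{\cal O}\,,\qquad{\cal O}\equiv(DZ)^2(\ov D\,\ov Z)^2\,.
\end{equation}
The superfield ${\cal O}$ is real and invariant under (\ref{shift}). Thus
(\ref{anom}) is the variation of a local functional,
\begin{equation}
\delta\Gamma=\frac b{4\Lambda^4}\int d^4x\,d^4\theta\,
(\Omega+\ov\Omega)\,{\cal O}=-\delta S_{\rm ct}\,,\qquad
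S_{\rm ct}=\frac b{4\Lambda^4}\int d^4x\,d^4\theta\ U\,{\cal O}\,,
\end{equation}
and $\Gamma+S_{\rm ct}$ is invariant. All the remaining loops contain $Z$
propagators. We regulate them by replacing the kinetic term of $Z$ with
$\int d^4\theta\,\ov Z\exp(\Box^2/\Lambda_0^4)\,Z$. Both this term and the
functional measure for $Z$ respect supersymmetry and constant shifts. The
symmetry therefore holds to all orders of perturbation theory, for any
$\Lambda_0$. The effective potential at $y=0$ does not depend on $z$, and
\emph{both sgoldstinos are exact Goldstone bosons, although $m_y\ne0$}.

Gravity breaks the symmetry by a small amount. Let us couple (\ref{heis})
to supergravity, adding a constant to $w$ to cancel the vacuum energy. At
$y=0$ we get the Polonyi model \cite{polonyi}, so the classical spectrum
is
\begin{equation}
m_S^2=2\sqrt3\,m_{3/2}^2\,,\qquad m_P^2=(4-2\sqrt3)\,m_{3/2}^2\,,\qquad
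m_y^2=m_{3/2}^2\Big(1+\frac{3\mpl^2}{\Lambda^2}\Big)\,,
\end{equation}
where $S$ and $P$ are the two sgoldstinos. For $\Lambda\ll\mpl$ this is
the hierarchy questioned in \cite{bfz}. Its stability can be estimated as
follows. The leading correction to the potential is
$\Lambda_0^2m_y^2(z)/(16\pi^2)$, and $m_y^2(z)$ depends on $z$ only
through $z/\mpl$. The relative correction to $m_{S,P}^2$ is then of order
$\Lambda_0^2/(16\pi^2\Lambda^2)$. This is a power-counting estimate: the
all-order proof above applies to global supersymmetry. Note also that a
$Z$-dependent gauge kinetic function, as used for Majorana gaugino masses,
would break (\ref{shift}). The symmetry removes the sfermion contribution
to $m_z$ in the model of \cite{bfz}, not the gaugino contribution of a
realistic model.

The same mechanism protects $\Lambda_{yy}$. Exchange the two superfields
in the K\"ahler potential,
\begin{equation}
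w=FZ\,,\qquad K=Y\ov Y+Z\ov Z\,e^{-Y\ov Y/\Lambda^2}\,,
\label{mirror}
\end{equation}
so that again $m_y=F/\Lambda$. For $F=0$, the argument just given shows
that the shifts of $Y$ are an exact symmetry. The effective K\"ahler
metric for $Y$ at $Z=0$ is then constant, and $1/\Lambda_{yy}^2=0$ to all
orders. Every correction to $1/\Lambda_{yy}^2$ must vanish with $F$, at
fixed $\Lambda$ and $\Lambda_0$. The second estimate in (\ref{nat}), whose
right-hand side is $2/(\pi\Lambda^2)$, is therefore evaded without tuning.
The term $Y^2\ov Y^2Z\ov Z/(2\Lambda^4)$ in (\ref{mirror}) has exactly the
coefficient for which a one-loop cancellation was noticed in \cite{bfz}.
The symmetry explains that cancellation and extends it to all orders. The
bounds of Section~3 continue to apply.

\sect{5}
We finally translate (\ref{main}) into a bound on the scale of
supersymmetry breaking. Suppose that direct searches give $m\ge m^*$, and
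that fermion scattering at energies well below $m^*$ gives
$c\le1/\Lambda_8^{*4}$. Limits of this kind can be extracted from dijets
and from lepton scattering \cite{brss,fuks}. Then
\begin{equation}
\sqrt F\ \ge\ \kappa\,\sqrt{m^*\Lambda_8^*}\,,\qquad
m_{3/2}\ \ge\ \frac{\kappa^2\,m^*\Lambda_8^*}{\sqrt3\,\mpl}\,,\qquad
\kappa=\Big(\frac k{16\pi^2}\Big)^{1/8}\,.
\label{fbound}
\end{equation}
Eqs.~(\ref{k1}), (\ref{kinf}) and (\ref{kk}) give the following values,
rounded down:
\begin{center}
\begin{tabular}{llcc}
\hline
class of theories & cutoff & $k$ & $\kappa$\\
\hline
general & $\Lambda_0\ge m^*$ & $0.00165$ & $0.238$\\
general & $\Lambda_0/m^*\to\infty$ & $0.00604$ & $0.280$\\
K\"ahler models & $\Lambda_0\ge m^*$ & $0.044$ & $0.359$\\
K\"ahler models & $\Lambda_0\ge5\,m^*$ & $0.628$ & $0.501$\\
\hline
\end{tabular}
\end{center}
In ref.~\cite{bfz}, the reference values $m^*=200$~GeV and
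$\Lambda_{yy}\ge1$~TeV turned the estimates (\ref{nat}) into
$\sqrt F\gtrsim170$~GeV and $\sqrt F\gtrsim400$~GeV. For illustration,
take the same $m^*$ and $\Lambda_8^*=1$~TeV, bearing in mind that the
latter refers to a different operator. The first, third and fourth rows
then give $\sqrt F\ge106$, $160$ and $224$~GeV. These numbers are of
similar size, but they survive any tuning of parameters.

The bound has two limitations. First, we do not claim that present data
make (\ref{fbound}) stronger than the missing-energy limits \cite{direct}.
In the general case it improves on the perturbativity condition
$m^2\lesssim\sqrt{16\pi}\,F$ when $\Lambda_8^*\gtrsim2.5\,m^*$, and a fit
to data would have to include gauge interactions. Second, it applies to
four fermions of the same species. This restriction cannot be lifted: two
decoupled copies of (\ref{toy}), one containing a quark and the other a
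lepton, have finite $m$ and $F$ but no quark--lepton interaction at all.

To summarize, the coefficient $1/\Lambda_{yy}^2$ is free, as stressed in
\cite{bfz}, but the four-fermion amplitude is not. From (\ref{l4f}), the
forward amplitudes for $\fy\fy$ and $\fy\fyb$ scattering, divided by $s$,
are $cs\mp1/\Lambda_{yy}^2$. Whatever the value of $\Lambda_{yy}$, one of
them is at least $k\,m^4s/(16\pi^2F^4)$ at low energy. This is the
dependence of the milder estimate in (\ref{nat}), with one factor of $m^2$
replaced by $s$, and it now follows from analyticity and unitarity. The
stronger estimate in (\ref{nat}), and the naturalness argument against
$m_z\ll m_y$, can instead each be evaded in the two-superfield model by a
symmetry that survives quantum corrections.

\end{document}
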